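\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\F}{\mathcal F}
\newcommand{\T}{\mathcal T}
\newcommand{\U}{\mathcal U}
\newcommand{\id}{\mathrm{id}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\Lim}{Lim}
\DeclareMathOperator{\diag}{diag}

\title{Circumsphere-Ramsey Sets, Edge-Ramsey Graphs,\\
and a Classification of Euclidean Ramsey Families}
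\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which finite families of $k$-tuples of points are Ramsey for colorings of $k$-tuples, both in Euclidean space and on spheres of any prescribed radius.
The criterion consists of an echelon condition of Rado type and a quadratic tensor condition.
In particular, we characterize the sets that are Ramsey on their own circumsphere, and we solve the problem of characterizing edge-Ramsey configurations.
For sets with algebraic coordinates, the necessary condition on the circumsphere found by Graham in 1983 turns out to be sufficient.
The proof is a partite construction for inner product spaces.
\end{abstract}

\section{Introduction}\label{sec:intro}

A finite set $X\subset\R^d$ is \emph{Ramsey} if, for any number of colors, a monochromatic congruent copy of $X$ is unavoidable in $\R^n$ once $n$ is large.
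Erd\H{o}s, Graham, Montgomery, Rothschild, Spencer, and Straus~\cite{EGMRSS1} introduced this notion and showed that such a set lies on a sphere.
Simplices are Ramsey by Frankl and R\"odl~\cite{FR}, and orbits of finite solvable isometry groups are Ramsey by K\v r\'i\v z~\cite{Kriz}.
Recently P\'alv\"olgyi~\cite{Hept} found seven points on a circle that are not Ramsey, and OpenAI~\cite{OpenAI} characterized the Ramsey sets by a condition on tensors over $\Q$.
That characterization does not answer two other classical questions of the subject.

The first is what happens when only a sphere is colored.
Following~\cite{Pal}, call a spherical set of circumradius $\rho$ \emph{circumsphere-Ramsey} if it is unavoidable on high-dimensional spheres of radius exactly $\rho$, and \emph{nearcircumsphere-Ramsey} if it is unavoidable for every larger radius.
The latter property was proved for simplices by Matou\v sek and R\"odl~\cite{MR} and for orbits of solvable groups by P\'alv\"olgyi~\cite{Pal}.
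On the circumsphere itself there is a new obstruction, which rules out, for instance, all transitive sets with more than one point.
Using Rado's theorem~\cite{Rado33,Rado45}, Graham~\cite{Graham83} proved that a set $X$ that is Ramsey on spheres of a given radius about the origin must satisfy the following condition.
\begin{enumerate}[label=\textup{(G)},leftmargin=3em]
\item Whenever $\sum_{x\in X'}\alpha_xx=0$ with $\emptyset\ne X'\subseteq X$ and all $\alpha_x\neq0$, some nonempty set of the coefficients $\alpha_x$ has sum zero.
\end{enumerate}
To our knowledge, no converse has been known, even for triangles.

The second question is what happens when segments, or larger subconfigurations, are colored instead of points.
A finite graph with vertices in $\R^d$ is \emph{edge-Ramsey} if for every $r$ there is an $n$ such that every $r$-coloring of the segments of $\R^n$ yields a congruent copy of the graph with all edges of one color.
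This notion also goes back to Erd\H{o}s et al.~\cite{EGMRSS2}.
Cantwell~\cite{Cantwell} decided it for all regular polytopes other than the hexagon and the $24$-cell.
Graham's survey~\cite{Graham17} asks about the hexagon, and it asks for a characterization of all edge-Ramsey configurations.

We answer both questions with one theorem about colorings of tuples.
A linear map from $\R^k$ is a $k$-tuple of vectors, and an affine map from $\R^{k-1}$ is a $k$-tuple of points, so we phrase the problem in terms of maps.
Unless another field is named, our spaces are real and finite-dimensional.

\begin{definition}\label{def:ramsey}
Let $\F$ be a finite nonempty set of injective linear maps from a vector space $A$ to an inner product space $C$.
We call $\F$ \emph{orthogonally Ramsey} if for every $r\in\N$ there is an $n\in\N$ such that every $r$-coloring of the linear maps $A\to\R^n$ admits a linear isometry $T:C\to\R^n$ for which $T\F=\{Tf:f\in\F\}$ is monochromatic.

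Replacing ``linear'' by ``affine'' throughout defines \emph{affinely Ramsey} families.
\end{definition}

Our criterion uses two notions.
A $d\times k$ matrix is \emph{echelon} if it is in reduced column echelon form with rank $k$.
That is, there are \emph{pivots} $s_1<\dots<s_k$ such that row $s_j$ is the $j$th unit vector, and the rows above it vanish in columns $j,\dots,k$.
For $k=1$, this says that the first nonzero entry is $1$.

Next, regard the dual $V^*$ of a real vector space $V$ as a vector space over $\Q$, and write $u^{[2]}=u\otimes u\in V^*\otimes_\Q V^*$.
A \emph{tensor on $V$} is a finite sum $Q=\sum_jq_ju_j^{[2]}$ with $q_j\in\Q$.
Its \emph{real form}, and its \emph{pullback} under a linear map $f:A\to V$, are
\[
 \ov Q(v)=\sum_jq_ju_j(v)^2
 \qquad\text{and}\qquad
 f^*Q=\sum_jq_j(u_jf)^{[2]}.
\]
We call $Q$ \emph{positive} if $\ov Q$ is positive definite.
For $x\in V$ we put $Q(x)=\sum_jq_j\,u_j(x)\otimes u_j(x)\in\R\otimes_\Q\R$.

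Finally, an affine map $f:A\to C$ has a linear lift $\hat f$ from $\hat A=\R\oplus A$ to $\hat C=\R\oplus C$, given by $\hat f(1,a)=(1,f(a))$.

\begin{theorem}\label{thm:main}
A family $\F$ of linear injections $A\to C$ is orthogonally Ramsey if and only if both of the following hold.
\begin{enumerate}[leftmargin=3em]
\item[\textup{(E)}] There are ordered bases of $A$ and $C$ in which the matrix of every $f\in\F$ is echelon.
\item[\textup{(T)}] There is a tensor $Q$ on $C$, with $\ov Q(v)=\|v\|^2$ for all $v\in C$, such that $f^*Q$ is the same for every $f\in\F$.
\end{enumerate}
A family of affine injections is affinely Ramsey if and only if the lifts $\hat f$ satisfy \textup{(E)} and \textup{(T)}, where now $Q$ is a tensor on $\hat C$ and we only require $\ov Q(0,v)=\|v\|^2$ for $v\in C$.
\end{theorem}

The bases in (E) need not be orthogonal.
When $A$ is a point, (E) is automatic and the affine statement is the criterion of~\cite{OpenAI}.
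The linear statement for $A=\R$ settles the problem on spheres.

\begin{corollary}\label{cor:sphere}
Let $X$ be a finite subset of the sphere of radius $R>0$ about the origin, and let $C$ be its linear span.
Then $X$ is Ramsey on high-dimensional spheres of radius $R$ if and only if it satisfies \textup{(G)} and there is a tensor $Q$ on $C$, with $\ov Q=\|\cdot\|^2$, such that $Q(x)$ is the same for all $x\in X$.

If $X$ has algebraic coordinates, then \textup{(G)} alone is necessary and sufficient.
If $R$ exceeds the circumradius of $X$, then the two conditions hold exactly when $X$ is Ramsey.
\end{corollary}

Taking the origin to be the circumcenter characterizes the circumsphere-Ramsey sets, and the last sentence of the corollary contains the nearcircumsphere theorems mentioned above.
The tensor condition cannot be omitted: put the heptagon of~\cite{Hept} on a small circle of a $2$-sphere, and add one point of the parallel great circle.
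This set satisfies (G), but it is not even Ramsey.
In the plane the answer is very explicit.

\begin{corollary}\label{cor:triangle}
A set of at least three points on a circle is circumsphere-Ramsey if and only if it is a triangle in which two angles differ by $\pi/2$.
\end{corollary}

For the second question, identify an oriented edge $xy$ with the affine map on $\R$ that sends $0$ to $x$ and $1$ to $y$.

\begin{corollary}\label{cor:edges}
Let $H$ be a finite graph with at least one edge, whose vertices affinely span $\R^d$.
Then $H$ is edge-Ramsey if and only if it has an orientation with the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item There are affine functions $u_1,\dots,u_m$ such that, for every edge $xy$, some $u_j$ has $u_j(x)\ne u_j(y)$, and the first such $u_j$ has $u_j(x)=0$ and $u_j(y)=1$.
\item The oriented edges satisfy the affine form of \textup{(T)}.
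\end{enumerate}
If the vertices have algebraic coordinates, then \textup{(ii)} says that all edges have the same length, and that some point is equidistant from all tails and also equidistant from all heads.
The regular hexagon and the $24$-cell are not edge-Ramsey.
\end{corollary}

\subsection*{Organization and earlier ideas}

Section~\ref{sec:ideas} outlines the argument for one triangle, and Section~\ref{sec:necessity} proves necessity in Theorem~\ref{thm:main}.
Sections~\ref{sec:blocks} and~\ref{sec:partite-lemma} lead to a partite lemma that preserves tensors, and Section~\ref{sec:construction} deduces sufficiency from it.
The corollaries are proved in Section~\ref{sec:corollaries}, and Section~\ref{sec:conclusion} lists some open problems.

Apart from classical results, the only theorem that we use without proof is the dense block theorem of~\cite{Pal}, stated as Theorem~\ref{thm:pal}.
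Several ideas are borrowed.
From~\cite{OpenAI} come the tensor condition for points, the proof of its necessity, Lemma~\ref{lem:signed}, and the idea of using Gaussians to find embeddings with equal multisets of coordinates.
Lemma~\ref{lem:encoding} iterates a gadget from the appendix of~\cite{Pal}.
P\'alv\"olgyi~\cite{Hept} has announced a group-theoretic proof that transitive sets are Ramsey; we have not seen it, and it may overlap with Section~\ref{sec:blocks}.
The partite construction is due to Ne\v set\v ril and R\"odl~\cite{NR}, and it was adapted to finite vector spaces by Frankl, Graham, and R\"odl~\cite{FGR}.
Sagdeev~\cite{Sagdeev} pointed out the relevance to spheres of Ramsey witnesses that are themselves Ramsey.

\section{Main ideas presented for a triangle on a great circle}\label{sec:ideas}

Let $x,y$ be orthonormal and let $z=(x-y)/\sqrt2$.
We sketch why $\{x,y,z\}$ is Ramsey on the unit sphere; nothing in this section is used later.
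Condition (E) holds with the coordinates $\langle\cdot,x+y\rangle$ and $\langle\cdot,z\rangle$.
If $a,b$ are the coordinates with respect to $x,y$, then (T) holds with
\[
 Q=\tfrac12\bigl(a^{[2]}+b^{[2]}\bigr)+\tfrac14\bigl((\sqrt2a)^{[2]}+(\sqrt2b)^{[2]}\bigr).
\]

First forget about lengths.
By Rado's theorem, there are finitely many linear embeddings $e$ of the plane into some $\R^L$ such that, in every $r$-coloring, one of them makes the triangle monochromatic.
These embeddings distort the triangle.
So we take mutually orthogonal planes, one for each $e$, put a true copy of the triangle in each, and let $\Pi$ be the linear map that equals $e$ on the corresponding plane.
It is enough to place this configuration so that the color of each of its points depends only on the image under $\Pi$.

We treat the fibers of $\Pi$ one at a time.
A fiber lies in an affine subspace that misses the origin, so its circumradius is less than $1$ and there is some room to work with.
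After one fiber has been treated, however, the next has grown into a much larger set, which again has to be Ramsey.
Spherical sets need not be Ramsey, so we carry the tensor $Q$ through the whole construction.

For a single fiber, the Hales--Jewett theorem gives a monochromatic copy that is too small by an unknown factor.
To enlarge it, note that two embeddings can give each point the same multiset of coordinates and still give different distances.
For two points, compare $(1,-1),(1,-1)$ with $(1,-1),(-1,1)$.
A coloring that ignores the order of the coordinates cannot tell these apart.
The tensor condition provides such a switch for the entire fiber, and we may assume that the coloring ignores order at an arbitrarily small cost in the radius.
A Gaussian choice of coordinates allows the switch to be made for all candidate copies at once, and its gain \emph{does not depend on the dimension}.
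Thus finitely many rounds bring every candidate to exactly the right size.

\section{Necessity of the two conditions}\label{sec:necessity}

We treat the linear and affine cases together.
In the linear case put $C_0=C$.
In the affine case, rename $\hat A,\hat C,\hat f$ as $A,C,f$, and let $C_0$ be the kernel of the first coordinate $\ell$ on $C$.
Call a linear map $C\to\R^n$ \emph{admissible} if it is injective and its restriction to $C_0$ is an isometry.
An affine isometry becomes an admissible map when we extend it linearly and append the coordinate $\ell$.

Fix $r$.
We say that a finite set $\T$ of linear maps $C\to W$ \emph{forces} $\F$ if every $r$-coloring of the linear maps $A\to W$ makes $T\F$ monochromatic for some $T\in\T$.
By compactness, if $\F$ is Ramsey in either sense, then for every $r$ it is forced by a finite set of admissible maps.
Assume this for the rest of the section.
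Let $J_n$ be the tensor on $\R^n$ obtained by summing $u^{[2]}$ over the $n$ coordinate functionals.

\begin{proposition}\label{prop:nec-T}
Condition \textup{(T)} holds.
\end{proposition}

\begin{proof}
The tuples $(f^*Q)_{f\in\F}$, where $\ov Q=\|\cdot\|^2$ on $C_0$, form an affine space over $\Q$.
Suppose that it contains no constant tuple.
Then some $\Q$-linear functional equals $1$ on this space and vanishes on all constant tuples.
In other words, there are $\Q$-linear functionals $\psi_f$ on the tensors on $A$ such that $\sum_f\psi_f=0$ and $\sum_f\psi_f(f^*Q)=1$ for each such $Q$.

Put $s=|\F|$, and color $g:A\to\R^n$ by the $s$ residues $\lfloor s\,\psi_f(g^*J_n)\rfloor\bmod 2s$.
The number of colors does not depend on $n$.
For an admissible $T$ and a fixed $f_0\in\F$, taking $Q=T^*J_n$ gives
\[
 \sum_{f\in\F}\Bigl(\psi_f\bigl((Tf)^*J_n\bigr)-\psi_f\bigl((Tf_0)^*J_n\bigr)\Bigr)=1.
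\]
If $T\F$ were monochromatic, each summand would be at distance less than $1/s$ from an even integer, which is impossible.
\end{proof}

For (E) we need a limit that is defined for unbounded functions too.
The additive homomorphisms $\R\to\R/\Z$ form a real vector space $B$, of infinite dimension, with $(a\chi)(t)=\chi(at)$.
Sending $x$ to $t\mapsto xt\bmod1$ embeds $\R$ linearly into $B$.
Fix a linear left inverse $\theta:B\to\R$ of this embedding.
For an ultrafilter $\U$ and a real function $h$ defined $\U$-almost everywhere, set
\[
 \Lim_\U h=\theta\Bigl(t\mapsto\lim_\U\,(th\bmod1)\Bigr).
\]
This is $\R$-linear in $h$, it agrees with $\lim_\U h$ whenever the latter is finite, and it depends only on the image of $\U$ under $h$.

\begin{proposition}\label{prop:nec-E}
Condition \textup{(E)} holds.
\end{proposition}

\begin{proof}
Let $c$ be a finite coloring of $A^*$, and let $Z\subset C\setminus\{0\}$ be finite.
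Take a finite set $\T$ of injections into $\R^n$ that forces $\F$, and a functional $\psi$ on $\R^n$ that is nonzero on $Tz$ for all $T\in\T$ and $z\in Z$.
Coloring $g$ by $c(\psi g)$, we find a functional $\xi=\psi T\in C^*$ that has no zero on $Z$ and for which $\xi\F$ is monochromatic.
Hence there is an ultrafilter $\U$ on $C^*$ such that, for each $v\neq0$ and each finite coloring of $A^*$, almost every $\xi$ has $\xi(v)\ne0$ and makes $\xi\F$ monochromatic.
The image $\mathcal V$ of $\U$ under $\xi\mapsto\xi f$ is therefore the same for all $f\in\F$.

We associate a basis of $C^*$ with $\U$.
For $w\neq0$, write $v\preceq w$ if $\lim_\U\xi(v)/\xi(w)$ is finite, and $v\prec w$ if it is zero.
The relation $\preceq$ is a total preorder on the nonzero vectors, the set $\{v:v\preceq w\}$ is a subspace, and $\{v:v\prec w\}$ is a hyperplane in it.
So there are exactly $d=\dim C$ equivalence classes; choose representatives $w_1\succ\dots\succ w_d$.
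Put
\[
 e_w(\xi)=\lfloor\log_2|\xi(w)|\rfloor,
 \qquad
 u_w(v)=\Lim_\U\Bigl(\xi\mapsto\xi(v)\,2^{\,\Lim_\U e_w-e_w(\xi)}\Bigr).
\]
The functional $u_w$ is linear, it vanishes on all $v\prec w$, and $u_w(w)\ne0$.
If $w'$ is equivalent to $w$, then $e_{w'}-e_w$ is almost everywhere equal to a constant, so $u_{w'}=u_w$.
It follows that $u_{w_1},\dots,u_{w_d}$ is a basis of $C^*$, and that its first $j-1$ members have common kernel $\{v:v\preceq w_j\}$.

The same construction for $\mathcal V$ gives vectors $a_1\succ\dots\succ a_k$ in $A$ and a basis $u'_{a_1},\dots,u'_{a_k}$ of $A^*$.
Let $f\in\F$.
Since $\mathcal V$ is the image of $\U$, the map $f$ preserves $\preceq$ and $\prec$, and $u_{fa}f=u'_a$ for all $a\ne0$.
Thus $fa_j$ is equivalent to some $w_{s_j}$, where $s_1<\dots<s_k$, and $u_{w_{s_j}}f=u'_{a_j}$.
For $i<s_j$, the functional $u_{w_i}f$ vanishes on $\{a:a\preceq a_j\}$, so it is a combination of $u'_{a_1},\dots,u'_{a_{j-1}}$.
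This says that $f$ is echelon in these coordinates.
\end{proof}

\section{Dense block maps for arbitrary finite groups}\label{sec:blocks}

Let a finite group $G$ act on a finite set $X$.
A \emph{block map} is a map $X\to X^n$ each of whose coordinates is either constant or \emph{active}, meaning that it has the form $x\mapsto\gamma x$ with $\gamma\in G$.
Its \emph{density} is the proportion of active coordinates.
We quote the one-variable case of the dense block theorem~\cite[Section~3]{Pal}.

\begin{theorem}[P\'alv\"olgyi]\label{thm:pal}
Suppose that $G$ is solvable.
For all $r\in\N$ and $0<\eta<1$ there are integers $n\geq1$ and $k\ge(1-\eta)n$ with the following property.
For every $r$-coloring $c$ of $X^n$, there is a block map $\Phi:X\to X^n$ with exactly $k$ active coordinates such that $c\circ\Phi$ is constant on each $G$-orbit.
\end{theorem}

We shall need the conclusion for symmetric groups.

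\begin{proposition}\label{prop:blocks}
Theorem~\ref{thm:pal} holds for every finite group $G$.
\end{proposition}

Let $\Sigma$ be a finite alphabet.
An \emph{encoding} of $\Sigma^m$ is a pair $(\Psi,\Omega)$, where $\Omega\le S_N$ is solvable and $\Psi:\Sigma^m\to\Sigma^N$ is a map each of whose coordinates is a fixed letter or one of the variables $x_1,\dots,x_m$.
We require that at least one variable occurs.
The \emph{value} of the encoding at $x$ is the orbit $\Omega\Psi(x)$ under permutations of the coordinates.

We repeatedly use the following fact.
If two words are cut into blocks of length $N$, and their sequences of $\Omega$-orbits of blocks lie in one orbit of a solvable group $\Omega'$, then the words lie in one orbit of the solvable group $\Omega\wr\Omega'$.

\begin{lemma}\label{lem:encoding}
For all $m\geq1$ and $\Sigma$, there is an encoding whose value at $x$ depends only on the multiset of letters of $x$.
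\end{lemma}

\begin{proof}
We show that for any finite alphabet and any set $\mathcal M$ of $m$-element multisets, some encoding is constant on the orderings of each $M\in\mathcal M$.
We use induction on $m$, and for fixed $m$ on $\sum_{M\in\mathcal M}(\#M-1)$, where $\#M$ is the number of distinct letters in $M$.
If the sum is zero, as it is for $m=1$, take the identity map and the trivial group.

Otherwise some $M_0\in\mathcal M$ contains distinct letters $a,b$.
Put $K=M_0-a-b$.
Let $(\Psi_0,\Omega_0)$ be an encoding of $\Sigma^{m-1}$ whose value depends only on the multiset, and write $S(\cdot)$ for this value.
Fix an ordering of $K$, and for $j\in[m]$ put
\[
 \Psi_j(x)=\bigl(\Psi_0(x_1,\dots,x_{j-1},x_{j+1},\dots,x_m),\ \Psi_0(x_j,K)\bigr).
\]
Let $\Omega=\Omega_0\wr\Z_2$, and let $\Lambda$ be the set of $\Omega$-orbits of words of this length.
If $x$ is an ordering of $M$, then $\Omega\Psi_j(x)=q_M(x_j)$, where $q_M(y)$ is the unordered pair $\{S(M-y),S(K+y)\}$.
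Thus $(\Omega\Psi_j(x))_{j\in[m]}$ is an ordering of the multiset $q_M(M)$ over $\Lambda$, and $\#q_M(M)\le\#M$.
The inequality is strict for $M_0$, because
\[
 q_{M_0}(a)=\{S(K+b),S(K+a)\}=q_{M_0}(b).
\]
By induction, there is an encoding $(\Psi',\Omega')$ of $\Lambda^m$ that is constant on the orderings of each $q_M(M)$.
In $\Psi'$, replace the $j$th variable by the word $\Psi_j(x)$ and each fixed letter by a representative of that orbit.
Together with $\Omega\wr\Omega'$, this is the required encoding.
\end{proof}

A \emph{fusion} for $X$ is a block map $\Psi:X\to X^N$, together with a solvable group $\Omega\le S_N$, such that $\Psi$ maps each $G$-orbit into a single $\Omega$-orbit.

\begin{lemma}\label{lem:fusion}
Every finite $G$-set has fusions of density arbitrarily close to $1$.
\end{lemma}

\begin{proof}
First let $X=G$, with the action by left multiplication.
The word $(gx)_{g\in G}$ has the same multiset of letters for every $x$, so Lemma~\ref{lem:encoding} gives a fusion of positive density.
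Now let $(\Psi,\Omega)$ and $(\Psi',\Omega')$ be fusions of densities $\alpha$ and $\alpha'$.
Replace each active coordinate $\gamma x$ of $\Psi'$ by the word $\Psi(1)\gamma x$, and each constant coordinate $z$ by the word $\Psi(xz^{-1})z$; here words are multiplied on the right letter by letter.
In the first word all coordinates are active.
In the second, the active coordinates of $\Psi$ stay active and the others are constant.
Right multiplication commutes with $\Omega$, so in both cases a coordinate with value $y$ is replaced by a word in the orbit $\Omega(\Psi(1)y)$.
We obtain a fusion with group $\Omega\wr\Omega'$ and density $1-(1-\alpha)(1-\alpha')$.
Iterating proves the lemma for $X=G$.

For general $X$, we use induction on the number of orbits with more than one point.
If there is none, take the identity map.
Otherwise let $Gx_0$ be such an orbit, and take a fusion $(\Psi,\Omega)$ for $G$ of density close to $1$.
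Define a block map $\Psi_0$ on $X$ by keeping the active coordinates $\gamma x$ of $\Psi$ and replacing each constant $z$ by $zx_0$.
Since $\Psi_0(gx_0)=\Psi(g)x_0$, the set $\Psi_0(Gx_0)$ lies in one $\Omega$-orbit.

Put $\lambda(x)=(\Omega\Psi_0(gx))_{g\in G}$, and let $G$ act on such tuples by $(hy)_g=y_{gh}$.
Then $\lambda$ is equivariant and constant on $Gx_0$.
By induction, $\lambda(X)$ has a fusion $(\Psi',\Omega')$ of density close to $1$.
In $\Psi'(\lambda(x))$, replace each active coordinate $\lambda(\gamma x)$ by the word $(\Psi_0(g\gamma x))_{g\in G}$, and each constant $\lambda(z)$ by $(\Psi_0(gz))_{g\in G}$.
This is a fusion for $X$ with group $\Omega^G\wr\Omega'$, and its density is the product of the two densities.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:blocks}]
Take a fusion $(\Psi,\Omega)$ of density at least $1-\eta/2$, and apply Theorem~\ref{thm:pal} to the action of $\Omega$ on $X^N$, with $\eta/2$ in place of $\eta$.
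If $\Phi$ is the resulting block map, then $\Phi\circ\Psi$ is a block map for $G$, and the induced coloring is constant on $G$-orbits.
Its number of active coordinates does not depend on the coloring, and its density is at least $(1-\eta/2)^2\geq1-\eta$.
\end{proof}

\section{A partite lemma with tensors}\label{sec:partite-lemma}

Throughout this section, fix $r$, a linear map $\pi:V\to A$, and a finite nonempty set $Y$ of linear maps $\sigma:A\to V$ with $\pi\sigma=\id$.
Our goal is the following.

\begin{proposition}[Partite lemma]\label{prop:partite}
Let $Q_V$ be a positive tensor on $V$ such that $Q_A=\sigma^*Q_V$ is the same for all $\sigma\in Y$.
Then there are a space $W$ with a positive tensor $Q_W$, a linear map $\pi_W:W\to A$, and a finite set $\T$ of linear maps $V\to W$ that forces $Y$, such that
\[
 T^*Q_W=Q_V\quad\text{and}\quad\pi_WT=\pi\qquad\text{for all }T\in\T.
\]
\end{proposition}

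Put $D=Q_V-\pi^*Q_A$, so that $\sigma^*D=0$ for all $\sigma\in Y$.

A \emph{weight} on $V^*$ is a finitely supported function $\nu:V^*\to\Q$.
Its \emph{mass} is $\sum_u\nu(u)$, and its \emph{second moment} is the tensor $M(\nu)=\sum_u\nu(u)u^{[2]}$.
We write $[u]$ for the unit mass at $u$ and $*$ for convolution.
For a linear map $f$ into $V$, let $f^*\nu=\sum_u\nu(u)[uf]$.
This operation commutes with convolution and with $M$.
The next lemma is essentially the finite lattice identity of~\cite{OpenAI}.

\begin{lemma}\label{lem:signed}
There is a weight $\nu$ on $V^*$ of mass zero such that $\sum_u\nu(u)u=0$, $M(\nu)=D$, and $\sigma^*\nu=0$ for all $\sigma\in Y$.
\end{lemma}

\begin{proof}
Let $\Lambda\subset V^*$ be a finitely generated subgroup that contains the functionals in an expression for $D$.
The weights supported on $\Lambda$ form the Noetherian ring $\mathcal R=\Q[\Lambda]$; let $\mathfrak m$ be the ideal of weights of mass zero.
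As $\Lambda$ is free abelian, the map $[u]\mapsto e^u$ identifies $\mathcal R/\mathfrak m^c$ with the symmetric algebra of $\Q\Lambda$ over $\Q$, truncated below degree $c$.
We regard $D$ as an element of degree two in this algebra.
The same identification holds for each group $\Lambda\sigma\subset A^*$, compatibly with $\sigma^*$.

Let $\phi=(\sigma^*)_{\sigma\in Y}$ be the map from $\mathcal R$ to the finitely generated $\mathcal R$-module $\mathcal N=\bigoplus_\sigma\Q[\Lambda\sigma]$.
By the Artin--Rees lemma, there is a $c\ge3$ with $\phi(\mathcal R)\cap\mathfrak m^c\mathcal N\subseteq\phi(\mathfrak m^3)$.
Choose $\nu_0\in\mathcal R$ that corresponds to $D/2$ modulo $\mathfrak m^c$.
Since every $\sigma^*D$ vanishes, $\phi(\nu_0)\in\mathfrak m^c\mathcal N$, so $\phi(\nu_0)=\phi(\nu_1)$ for some $\nu_1\in\mathfrak m^3$.
Then $\nu=\nu_0-\nu_1$ lies in the kernel of $\phi$, and $\sum_u\nu(u)e^u=D/2$ up to terms of degree at least three.
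Comparing the terms of degree $0$, $1$, and $2$ finishes the proof.
\end{proof}

The point of the next lemma is that $\kappa$ depends on neither $W$ nor $|U|$.

\begin{lemma}\label{lem:overlap}
For all $b>0$ and $s\in\N$ there is a rational $\kappa>0$ with the following property.
Let $W$ be an inner product space, and let $U\subset W^*$ be a finite set of functionals of norm at most $b$.
Then there is a weight $\gamma\ge0$ on $W^*$ with $\ov{M(\gamma)}\le\frac12\|\cdot\|^2$ such that, for each nonempty $S\subseteq U$ with $|S|\le s$, some weight $\phi\ge0$ of mass $\kappa$ satisfies $[u]*\phi\le\gamma$ for all $u\in S$.
\end{lemma}

\begin{proof}
Let $H:\R^U\to W^*$ send the basis vector $e_u$ to $u$.
Give $\R^U$ the inner product $(y,y')=\langle Hy,Hy'\rangle+y\cdot y'$, and let $g$ be a standard Gaussian vector for this inner product, with density $p$.
As $H$ is a contraction, $\mathbb E\,(Hg)(w)^2\le\|w\|^2$ for all $w\in W$.

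The variable $(g,e_u)$ has variance $(e_u,e_u)\le\beta:=b^2+1$.
By Chebyshev's inequality, with probability at least $1/2$ we have $(g,e_u)\le\sqrt{2s\beta}$ for all $u\in S$.
Since $p(y+e_u)=p(y)\exp(-(y,e_u)-(e_u,e_u)/2)$, it follows that
\[
 \int\min_{u\in S}p(y+e_u)\,dy\ \ge\ \kappa_0:=\tfrac12\exp\bigl(-\sqrt{2s\beta}-\beta/2\bigr).
\]

Round the coordinates of $g$ down to multiples of $1/n$, and let $p_1$ be the resulting distribution on the grid.
Rounding commutes with translation by $e_u$, so $\sum_y\min_{u\in S}p_1(y+e_u)\ge\kappa_0$.
It moves $Hg$ by at most $b|U|/n$, so for large $n$ we have $\sum_yp_1(y)(Hy)(w)^2\le2\|w\|^2$ for all $w$.
Choose a finitely supported rational function $p_2$ with $0\le p_2\le p_1$ and $\sum_y(p_1-p_2)(y)\le\kappa_0/(2s)$.
Then $\sum_y\min_{u\in S}p_2(y+e_u)\ge\kappa_0/2$ for every $S$ in question.

Let $\gamma$ be the image of $p_2/4$ under $H$, and fix a positive rational $\kappa\le\kappa_0/8$.
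For $\phi$, take the image of $\frac14\min_{u\in S}p_2(\cdot+e_u)$ and scale it down to mass $\kappa$.
\end{proof}

A \emph{witness} is a triple $(W,Q,\T)$, where $Q$ is a positive tensor on $W$ and $\T$ is a finite set of linear maps $V\to W$ that forces $Y$.
We now move all the pullbacks $T^*Q$ in the direction $D$, each by its own amount, without changing the number of colors.

\begin{lemma}[Adjustment]\label{lem:adjust}
For each positive definite form $G_0$ on $V$ there is a rational $\delta>0$ with the following property.
Let $(W,Q,\T)$ be a witness with $\ov{T^*Q}\ge G_0$ for all $T\in\T$.
Let $t_T\in[0,\delta]$ be rational numbers, and let $G_1$ be a positive definite form on $A$.
Then there is a witness $(W',Q',\T')$ in which each $T'\in\T'$ satisfies
\begin{equation}\label{eq:adjust}
 (T')^*Q'=T^*Q+t_TD+\pi^*\Delta
\end{equation}
for some $T\in\T$ and some tensor $\Delta$ on $A$ with $0\le\ov\Delta\le G_1$.
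\end{lemma}

\begin{proof}
Take $\nu$ from Lemma~\ref{lem:signed}, and let $S$ be its support together with $0$.
Choose $b>0$ with $u^2\le b^2G_0$ for all $u\in S$.
Let $\kappa$ be given by Lemma~\ref{lem:overlap} for $b$ and $s=|S|$, and put $\delta=\kappa/(1+\|\nu\|_1)$.

Now consider a witness as in the statement, and give $W$ the inner product with squared norm $\ov Q$.
For $T\in\T$ and $u\in S$, the functional $Tv\mapsto u(v)$ has norm at most $b$, so it extends to some $u_T\in W^*$ of norm at most $b$.
Applying Lemma~\ref{lem:overlap} to the set of all $u_T$, we get a weight $\gamma$, and weights $\phi_T$ of mass $\kappa$ with $[u_T]*\phi_T\le\gamma$ for all $u\in S$.
Define
\[
 \gamma_T=T^*\gamma+\frac{t_T}{\kappa}\,\nu*T^*\phi_T .
\]
Since $[u]*T^*\phi_T\le T^*\gamma$ for $u\in S$, we have $|\nu*T^*\phi_T|\le\|\nu\|_1T^*\gamma$, and hence $\gamma_T\ge0$.
By Lemma~\ref{lem:signed}, the weight $\gamma_T$ has the same mass as $\gamma$, and
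\begin{equation}\label{eq:switch}
 \sigma^*\gamma_T=(T\sigma)^*\gamma\quad(\sigma\in Y),
 \qquad
 M(\gamma_T)=T^*M(\gamma)+t_TD.
\end{equation}

Let $N$ be a common denominator of the values of $\gamma$ and of all $\gamma_T$.
Listing each $\xi\in W^*$ exactly $N\gamma(\xi)$ times gives a linear map $E:W\to\R^m$.
In the same way, $\gamma_T$ gives a linear map $E_T:V\to\R^m$ with $E_T^*J_m=NM(\gamma_T)$.
By~\eqref{eq:switch}, the map $E_T\sigma$ is obtained from $ET\sigma$ by permuting the coordinates of $\R^m$.

Let $Z=\{T\sigma:T\in\T,\ \sigma\in Y\}$.
Let $X$ be the finite set of maps $A\to\R^m$ obtained from the maps $Ez$, $z\in Z$, by permuting coordinates.
Apply Proposition~\ref{prop:blocks} to the action of $S_m$ on $X$, with $r^{|Z|}$ colors and a small $\eta$, to get $n$ and $k$.
Put
\[
 W'=W\oplus(\R^m)^n,\qquad Q'=\bigl(Q-M(\gamma)\bigr)\oplus\frac1{kN}J_{mn}.
\]
The tensor $Q'$ is positive, because $\ov{M(\gamma)}\le\frac12\ov Q$.
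For every $T\in\T$ and every block map $\Phi:X\to X^n$ with $k$ active coordinates, we put the following map $T'$ into $\T'$.
Its first component is $T$.
Its $i$th further component is $\tau_iE_T$ if the $i$th coordinate of $\Phi$ is $x\mapsto\tau_ix$, and it is $x_i\pi$ if this coordinate is the constant $x_i\in X$.

Permuting coordinates preserves $J_m$, so~\eqref{eq:switch} gives~\eqref{eq:adjust} with $\Delta=\frac1{kN}\sum_ix_i^*J_m$, where the sum is over the $n-k$ constant coordinates.
The set $X$ and the number $N$ were fixed before $\eta$, and $(n-k)/k\le\eta/(1-\eta)$.
Thus $0\le\ov\Delta\le G_1$ if $\eta$ is small enough.

It remains to check that $\T'$ forces $Y$.
Given an $r$-coloring $c$ of the linear maps $A\to W'$, color $\mathbf x\in X^n$ by the tuple $(c(z,\mathbf x))_{z\in Z}$.
Let $\Phi$ be the block map supplied by Proposition~\ref{prop:blocks}, and put $c'(z)=c(z,\Phi(Ez))$ for $z\in Z$.
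Some $T\in\T$ makes $TY$ monochromatic under $c'$.
For the corresponding $T'$ and all $\sigma\in Y$,
\[
 c(T'\sigma)=c\bigl(T\sigma,\Phi(E_T\sigma)\bigr)=c\bigl(T\sigma,\Phi(ET\sigma)\bigr)=c'(T\sigma).
\]
Hence $T'Y$ is monochromatic.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:partite}]
Choose a rational $0<\eps<1$ such that $Q^-=Q_V-\eps\pi^*Q_A$ is positive.
Note that $Q^--D=(1-\eps)\pi^*Q_A$.
By the Hales--Jewett theorem~\cite{HJ}, there is an $N$ such that every $r$-coloring of $Y^N$ has a monochromatic combinatorial line.
Give $W=V^N$ the tensor $Q=\frac1N(Q^-\oplus\dots\oplus Q^-)$.
Each line defines a map $T:V\to W$ whose components are $\id$ at the variable positions and $\sigma\pi$ at a position with fixed letter $\sigma$.
These maps form a witness, and a line with $j$ variable positions has
\[
 T^*Q=\frac jNQ^-+\frac{N-j}N(1-\eps)\pi^*Q_A=Q^--\Bigl(1-\frac jN\Bigr)D.
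\]

Let $\delta$ be given by Lemma~\ref{lem:adjust} for $G_0=\frac1N\ov{Q^-}$, and put $h=\lceil1/\delta\rceil$ and $G_1=\frac{\eps}{2h}\ov{Q_A}$.
We apply the lemma $h$ times.
After $i$ applications, each map of the current witness will satisfy
\[
 T^*Q=Q^--\theta_TD+\pi^*\Delta_T,\qquad
 0\le\theta_T\le\max\{0,\,1-\tfrac1N-i\delta\},\qquad
 0\le\ov{\Delta_T}\le iG_1,
\]
with $\theta_T$ rational.
This holds for $i=0$.
It implies $\ov{T^*Q}\ge(1-\theta_T)\ov{Q^-}\ge G_0$, so the lemma can be applied again, with $t_T=\min\{\delta,\theta_T\}$.

In the final witness $(W,Q,\T)$ all $\theta_T$ vanish.
Therefore $T^*Q=Q_V-\pi^*\Gamma_T$, where $\Gamma_T=\eps Q_A-\Delta_T$ is a positive tensor on $A$.
For each distinct tensor $\Gamma$ that occurs, add to $W$ a direct summand $A$ carrying the tensor $\Gamma$, and let $\iota_\Gamma$ be its inclusion.
Denote the resulting positive tensor by $Q_W$, and let $\pi_W$ be the sum of the projections onto the new summands.
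Replace $T$ by $T^+=(T,\iota_{\Gamma_T}\pi)$.
Then $(T^+)^*Q_W=Q_V$ and $\pi_WT^+=\pi$.

Finally, $\Gamma_T=Q_A-(T\sigma)^*Q$ for each $\sigma\in Y$, so $T^+\sigma$ is a function of $T\sigma$ alone.
Every coloring of the maps $T^+\sigma$ thus induces a coloring of the maps $T\sigma$, and the maps $T^+$ still force $Y$.
\end{proof}

\section{The partite construction}\label{sec:construction}

\subsection{The linear theorem}

We first ignore the inner product.
The next statement is an analogue over $\R$ of the Graham--Leeb--Rothschild theorem~\cite{GLR}, and for $k=1$ it is a form of the theorems of Rado~\cite{Rado33} and Deuber~\cite{Deuber}.
The argument follows the usual pattern for finite fields, compare~\cite{Spencer}.
A product of echelon matrices is echelon.

\begin{proposition}\label{prop:linear}
For every $r$, every finite set $\F$ of $d\times k$ echelon matrices is forced by a finite set of $L\times d$ echelon matrices, for some $L$.
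\end{proposition}

\begin{proof}
We use induction on $k$, the case $k=0$ being trivial.
Call the last pivot $s_k$ of an echelon matrix its \emph{height}, and its first $s_k$ rows its \emph{head}.
A \emph{head coloring} is a coloring of echelon matrices that depends only on the head.
If $T$ is echelon, then the head of $Tf$ is determined by the head of $f$, so head colorings pull back to head colorings.

Each of the first two steps is a sequence of rounds.
A round provides a finite set of echelon matrices, and the current family is replaced by all its images under them.
Given a coloring, we select one matrix from each round in reverse order, pulling the coloring back each time.
A round with no matrices to treat is skipped.

\emph{Step 1: for any $\F$, we can make the color of $Tf$ depend only on the head of $f$.}
There is one round for each of $t=d,d-1,\dots,k$, in this order.
Write the current space as $\R^t\oplus\R^{d'}$.
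A current matrix of height $t$ has the form $(h,\beta h)$, where $h$ is its head and $\beta:\R^t\to\R^{d'}$ is linear.
Choose one $\beta$ for each such matrix, and use these maps as an alphabet.
Color a word $(\beta_1,\dots,\beta_N)$ by the tuple of colors of $(h,\beta_1h,\dots,\beta_Nh)$, over the finitely many current heads $h$ of height $t$.
For large $N$, the Hales--Jewett theorem gives a monochromatic line.
Each line defines an echelon map $(x,y)\mapsto(x,y_1,\dots,y_N)$, where $y_i=y$ at the variable positions and $y_i=\beta_ix$ at the others.
Under the map of a monochromatic line, current matrices with the same head of height $t$ receive the same color.
All maps of this round keep the first $t$ rows, so they do not change the heads that remain to be treated.

\emph{Step 2: for head colorings, we can make the color of $Tf$ depend only on the height of $f$.}
There is one round for each of $s=k,\dots,d$, in this order.
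We maintain that, for each untreated $s$, all images of the members of $\F$ of height $s$ have a common height, and that these common heights increase with $s$.
In round $s$, let this height be $t$.
The heads in question have the form $\diag(g,1)$, where $g$ is a $(t-1)\times(k-1)$ echelon matrix.
By induction, some finite set $\T'$ of echelon matrices forces the set of these $g$.
Use the matrices $\diag(T',I)$ with $T'\in\T'$.
They turn the head $\diag(g,1)$ into $\diag(T'g,1)$, so one of them makes the class monochromatic.
They all shift the larger heights by the same amount, so the invariant is preserved.

\emph{Step 3.}
For each $d$-subset $K$ of $[rd]$, let $\iota_K:\R^d\to\R^{rd}$ be the order-preserving embedding onto the coordinates in $K$.
Apply Step~2 to the family of all $\iota_Kf$, and then Step~1 to the family of all resulting images.
Given a coloring, we obtain an echelon matrix $T$ such that the color of $T\iota_Kf$ depends only on the height of $\iota_Kf$.
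This colors $[rd]$, with unused heights colored arbitrarily.
If $K$ is monochromatic, then so is $T\iota_K\F$.
\end{proof}

\subsection{Amalgamation}

Fix $r$, $L$, and a positive tensor $Q_A$ on $A$.
A \emph{picture} is a triple $(Z,Q,\Pi)$, where $Q$ is a positive tensor on the space $Z$ and $\Pi:Z\to\R^L$ is linear.
An \emph{embedding} into another picture $(Z',Q',\Pi')$ is a linear map $T$ with $T^*Q'=Q$ and $\Pi'T=\Pi$.

\begin{lemma}\label{lem:amalgam}
Let $(Z,Q,\Pi)$ be a picture and $h:A\to\R^L$ a linear injection.
Let $Y$ be a finite nonempty set of linear maps $g:A\to Z$ with $g^*Q=Q_A$ and $\Pi g=h$.
Then $Y$ is forced by a finite set of embeddings into some picture.
\end{lemma}

\begin{proof}
Let $V=\Pi^{-1}(hA)$, let $\pi=h^{-1}\Pi|_V$, and let $Q_V$ be the restriction of $Q$.
Proposition~\ref{prop:partite} gives $W$, $Q_W$, $\pi_W$, and $\T$.
Let $K$ be the orthogonal complement of $V$ in $Z$ with respect to $\ov Q$, and let $p:Z\to V$ be the orthogonal projection.
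Put $Z'=W\oplus K^{\T}$, and write its elements as $(w,(y_T)_{T\in\T})$.
For $T\in\T$, let $T^+:Z\to Z'$ agree with $T$ on $V$ and map $K$ identically onto the summand indexed by $T$.
The maps $T^+$ force $Y$, and $\Pi'=h\pi_Ww+\sum_T\Pi y_T$ satisfies $\Pi'T^+=\Pi$.

Choose a linear left inverse $T^-:W\to V$ of each $T$.
Let $\rho:Z'\to W$ be the projection, and define $\alpha_T,\beta_T:Z'\to Z$ by $\alpha_T=T^-w$ and $\beta_T=T^-w+y_T$.
Set
\[
 Q'=\rho^*Q_W+\sum_{T\in\T}\bigl(\beta_T^*Q-\alpha_T^*Q\bigr).
\]
Since $K\perp V$, its real form is $\ov{Q_W}(w)+\sum_T\ov Q(y_T)$, so $Q'$ is positive.
Under $T^+$, the first term pulls back to $p^*Q_V$, the summand indexed by $T$ pulls back to $Q-p^*Q_V$, and every other summand pulls back to zero.
Hence $(T^+)^*Q'=Q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Necessity was proved in Section~\ref{sec:necessity}.
Suppose that a linear family $\F$ satisfies (E) and (T), put $Q_A=f^*Q$, and fix $r$.
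By Proposition~\ref{prop:linear}, some finite set $\mathcal E$ of linear injections $C\to\R^L$ forces $\F$.
Let $Z_0$ be the direct sum of copies of $C$ indexed by $\mathcal E$, with inclusions $\iota_e$.
Give it the direct sum of the tensors $Q$, and define $\Pi_0$ by $\Pi_0\iota_e=e$.
Put $\mathcal G_0=\{\iota_ef:e\in\mathcal E,\ f\in\F\}$, and list the distinct maps $ef$ as $h_1,\dots,h_m$.

For $i=1,\dots,m$, apply Lemma~\ref{lem:amalgam} to the picture $Z_{i-1}$ and the set $\{g\in\mathcal G_{i-1}:\Pi_{i-1}g=h_i\}$.
This gives a picture $Z_i$ and a finite set $\T_i$ of embeddings; put $\mathcal G_i=\{Tg:T\in\T_i,\ g\in\mathcal G_{i-1}\}$.
Every member of $\mathcal G_i$ pulls the tensor of $Z_i$ back to $Q_A$, so the construction can be continued.
Using the real form of its tensor, identify $Z_m$ isometrically with some $\R^n$.

Given an $r$-coloring of the linear maps $A\to\R^n$, choose $T_m\in\T_m,\dots,T_1\in\T_1$ in this order, each time for the pulled-back coloring.
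Then $T=T_m\cdots T_1$ is an embedding, and for $g\in\mathcal G_0$ the color of $Tg$ depends only on $\Pi_0g$.
This defines a coloring of $h_1,\dots,h_m$, under which $e\F$ is monochromatic for some $e\in\mathcal E$.
The map $T\iota_e$ preserves the tensors, so it is an isometry, and $T\iota_e\F$ is monochromatic.

In the affine case, let $\ell$ be the first coordinate of $\hat C$.
Adding a large integer multiple of $\ell^{[2]}$ to $Q$ makes it positive, because $\ov Q$ is positive definite on $\ker\ell$.
This changes neither $\ov Q$ on $\ker\ell$ nor the equality of the pullbacks.
Apply the linear case to $\hat C$ with the squared norm $\ov Q$.
Linear maps on $\hat A$ are the same as affine maps on $A$, and a linear isometry on $\hat C$ restricts to an affine isometry on $\{1\}\times C$.
This completes the proof.
\end{proof}

\section{Spheres and edges}\label{sec:corollaries}

For algebraic configurations, tensors can be replaced by ordinary quadratic forms.

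\begin{lemma}\label{lem:algebraic}
Suppose that the maps $f\in\F$ have algebraic matrices in some bases.
If $G$ is a real quadratic form on $C$ such that $G\circ f$ does not depend on $f$, then $G=\ov Q$ for some tensor $Q$ such that $f^*Q$ does not depend on $f$.
\end{lemma}

\begin{proof}
The forms $G$ for which the conclusion holds are closed under addition and negation.
They are also closed under multiplication by a real $t>0$, since we can pull $Q$ back under the scalar map $\sqrt t$.
Let $F\subset\R$ be a number field containing the matrix entries.
The hypothesis is a linear system over $F$, so we may assume that $G$ has coefficients in $F$.

Let $(a_i)$ and $(b_i)$ be bases of $F$ over $\Q$ that are dual under the trace form.
The element $e=\sum_ia_i\otimes b_i$ of $F\otimes_\Q F$ is symmetric, we have $\sum_ia_ib_i=1$, and $(t\otimes1)e=(1\otimes t)e$ for all $t\in F$.
Hence $u\otimes_Fv\mapsto\sum_ia_iu\otimes_\Q b_iv$ is well defined on functionals with coefficients in $F$.
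It sends each symmetric bilinear form over $F$ to a tensor with that real form, and it commutes with pullback under every $f$.
Apply it to $G$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sphere}]
A congruent copy of $X$ on a sphere of radius $R$ about the origin has the same inner products as $X$, so it is the image of $X$ under a linear isometry.
We can thus apply Theorem~\ref{thm:main} to the maps $t\mapsto tx$, $x\in X$.
Condition (T) is the stated tensor condition, and Lemma~\ref{lem:algebraic} shows that it holds when $X$ is algebraic.
Condition (E) says that, in suitable coordinates, the first nonzero coordinate of every $x\in X$ is $1$.
We check that this is equivalent to (G).

Assume (E), and take a dependence with support $X'$.
Applying the first coordinate that does not vanish on $X'$ gives a zero subsum.
Conversely, assume (G), and let $\emptyset\neq X'\subseteq X$.
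The space of dependences of $X'$ is covered by the finitely many subspaces $\{\alpha:\sum_{x\in K}\alpha_x=0\}$, where $\emptyset\ne K\subseteq X'$, so it lies in one of them.
Consequently, some linear functional equals $1$ on $K$ and $0$ on $X'\setminus K$.
Start with $X'=X$, remove $K$, and repeat.
The functionals obtained are independent, and extending them to a basis proves (E).

Finally, let $R$ exceed the circumradius.
Then $X$ lies in a hyperplane $\{\ell=1\}$ of $C$, so (G) holds.
If $X$ is Ramsey, the affine part of Theorem~\ref{thm:main} gives a tensor $Q$ on $C$ that is constant on $X$ and has $\ov Q=\|\cdot\|^2$ on $\ker\ell$.
Then $\ov Q-\|\cdot\|^2=\ell u$ for some functional $u$.
As $u$ is constant on $X$, we have $u=t\ell$ for a real $t$, and subtracting $\pm(\sqrt{|t|}\,\ell)^{[2]}$ from $Q$ gives the required tensor.
The converse is clear.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:triangle}]
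Put the center of the circle at the origin.
Under (E), every point lies on the line where the first coordinate is $1$, or it has coordinates $(0,1)$.
So there are at most three points.
A right triangle contains an antipodal pair and violates (G).

For any other triangle, with angles $\alpha,\beta,\gamma$, the unique dependence of the vertices has the nonzero coefficients $\sin2\alpha,\sin2\beta,\sin2\gamma$.
Their sum is $4\sin\alpha\sin\beta\sin\gamma\neq0$, while $\sin2\alpha+\sin2\beta=2\sin\gamma\cos(\alpha-\beta)$.
Thus (G) holds exactly when two angles differ by $\pi/2$.

It remains to check (T) for a triangle $xyz$ without a right angle.
Choose functionals $u,u'$ with $u(x)=u'(x)=1$ and $u(y)=u'(z)=0$.
If $\omega=\sum_jq_j\,a_j\otimes a_j\in\R\otimes_\Q\R$ has $\sum_jq_ja_j^2=0$, then the tensor
\[
 \tfrac12\sum_jq_j\,(a_ju\otimes a_ju'+a_ju'\otimes a_ju)
\]
has real form zero, takes the value $\omega$ at $x$, and vanishes at $y$ and $z$.
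Starting with any $Q$ that has $\ov Q=\|\cdot\|^2$, we can therefore change $Q(x)$ to $Q(z)$, and then likewise $Q(y)$ to $Q(z)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:edges}]
If some orientation is affinely Ramsey, then $H$ is edge-Ramsey.
Suppose that none is.
Each orientation then has a bad coloring of the ordered pairs of $\R^n$, with a number of colors independent of $n$.
Let $c$ be the product of these colorings, and color the segment $\{x,y\}$ by the set $\{c(x,y),c(y,x)\}$.
A monochromatic copy of $H$ could be oriented so as to be monochromatic under $c$, a contradiction.
So $H$ is edge-Ramsey exactly when some orientation satisfies (E) and (T).

Linear functionals on the lifted spaces are affine functions on the original ones.
Assume (E).
For each edge, the first coordinate function that is not constant on it is a pivot row.
Its restriction to the edge is the first nonconstant one of the two coordinate functions on $A=\R$, and so it does not depend on the edge.
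Composing all coordinate functions with one affine map of $\R$ gives (i).
Conversely, assume (i).
From the list $1,u_1,\dots,u_m$, delete each function that is a combination of earlier ones, and extend the rest to a basis.
In these coordinates, and the coordinates $1,t$ on $A$, every edge is echelon.

The quadratic forms $G$ on $\R\oplus\R^d$ with $G(0,v)=\|v\|^2$ are those with $G(1,x)=\|x-o\|^2+t$ for some $o\in\R^d$ and $t\in\R$.
The pullback of $G$ to an edge $xy$ is determined by, and determines, the three numbers $G(1,x)$, $G(1,y)$, and $\|x-y\|$.
Together with Lemma~\ref{lem:algebraic}, this gives the description of (ii) in the algebraic case.

If $H$ is connected and satisfies (i), then the first nonconstant $u_j$ takes only the values $0$ and $1$ on the vertices.
Thus two parallel hyperplanes cover the vertices.
Two lines contain at most four vertices of a hexagon.
For the centrally symmetric $24$-cell, with vertices $\pm e_i\pm e_j$ in $\R^4$, we would get real numbers with $|b_i\pm b_j|=1$ for all $i\ne j$.
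Then $b_ib_j=0$ for all $i\ne j$, so two of the $b_i$ vanish, which contradicts $|b_i+b_j|=1$.
\end{proof}

The first paragraph of this proof works for unlabeled copies of any finite configuration in place of segments: color each copy by the set of colors of its isometric labelings.
A family of unlabeled copies is therefore Ramsey if and only if some choice of labelings satisfies the criterion of Theorem~\ref{thm:main}.

\section{Concluding remarks}\label{sec:conclusion}

We close with some problems that our argument leaves untouched.

\begin{enumerate}[label=\textup{(\arabic*)},leftmargin=*]
\item
How large must the dimension be?
Our bounds are enormous.
For the triangle of Section~\ref{sec:ideas}, does a dimension polynomial in $r$, or even logarithmic in $r$, suffice?

\item
For $k=1$, condition (E) is equivalent to (G), which mentions only linear dependences.
Is there an equally simple description of (E) for $k\ge2$?

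\item
What is the analogue of Theorem~\ref{thm:main} in hyperbolic space?
Positive definiteness is used in an essential way in Lemmas~\ref{lem:overlap} and~\ref{lem:adjust}.

\item
Proposition~\ref{prop:blocks} leaves a small proportion of the coordinates constant, rather than a bounded number of them.
In particular, it does not decide whether the Kneser-shift theorem of~\cite{Pal} extends to composite uniformities.
Can the number of constant coordinates be bounded in terms of $r$ and the action alone?
\end{enumerate}

\end{document}
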